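# Estimating Structural Models with Arbitrarily Many Moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural net estimator (NNE) is trained on simulated datasets to map data moments to the parameter of a structural model. Its appeal is that it accepts many moments, yet existing theory keeps their number $K$ fixed or lets it grow slowly. We remove this restriction. Take $n$ individuals who may be locally dependent, and add standard normal noise to a moment vector that no individual can move by more than $\Delta$. If $\limsup\Delta^2\log n<8\pi^2$, the limited-information posterior is asymptotically normal with the optimal GMM variance, for every $K$. The constant $8\pi^2$ is sharp. A shallow net recovers this posterior, with valid standard errors, from a number of training datasets that is polynomial in $n$ and does not depend on $K$. Given a pilot estimate and $L>K$ training datasets, the minimax price of $K$ moments is a variance factor $L/(L-K)$. The noise costs no efficiency for $o(n/\log n)$ well-conditioned moments.

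## 1 Introduction

Structural models with intractable likelihoods are usually estimated from simulated moments, and the researcher must decide how many to use. Too few lose information. Too many are thought to be costly: they bias GMM, and they make approximate Bayesian computation (ABC) exponentially expensive.

Wei and Jiang (2025) argue that a neural net escapes this dilemma. Their NNE learns to predict the parameter $\theta$ from the moments $m$ of $L$ simulated datasets. They prove that it tends to $\mathbb E(\theta|m)$ and $\mathrm{Cov}(\theta|m)$ as $L\to\infty$, with the data size $n$ and the number of moments $K$ fixed. Extra conditioning cannot hurt a posterior, so redundant moments are harmless in that limit.

This leaves three questions. What is the posterior when $K$ is large? Can a net learn it, with valid standard errors, without a curse of dimensionality in $K$? What does a moment cost when $L$ is finite? This paper answers all three for smooth, identified models with independent or locally dependent individuals. We make one change to NNE, which is to add a little normal noise to its input.

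Section 2 gives the main results. The first is an inequality: given any number of noisy moments, the conditional expectation of an additive statistic is nearly linear. This is not a consequence of a central limit theorem, because the moment vector may be far from normal. The second result is a Bernstein–von Mises theorem with no condition on $K$, together with a guarantee that a shallow net learns the posterior. The third is the exact price of finite training.

Section 3 shows by example that our noise level is the smallest possible. With slightly less noise, GMM can have arbitrarily low efficiency while a nonlinear function of the same moments matches maximum likelihood. Section 4 applies the results to consumer search, choices on networks, and private data. Table 1 summarizes the findings.

**Table 1: Summary of results**

| Question | Answer | Proposition |
|---|---|---|
| What is the posterior? | Normal with the optimal GMM variance, for any $K$ | 1, 2 |
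| Can NNE learn it? | Yes, with $L$ polynomial in $n$ and free of $K$ | 2 |
| What do $K$ moments cost? | A variance factor $L/(L-K)$ | 3 |
| How much noise is needed? | The threshold is $\Delta^2\log n=8\pi^2$ | 2, 4 |

### 1.1 Literature

Neural estimators trained on simulations go back to Blum and François (2010), Creel (2017), and Jiang, Wu, Zheng and Wong (2017). For fixed $K$, the link between limited-information posteriors and optimal GMM is known under central or local limit conditions (Clarke and Ghosh 1995, Li and Fearnhead 2018, Frazier et al. 2018). Blum (2010) quantifies the curse of dimensionality in $K$ for ABC.

Guarantees with finite training sets are given by Frazier et al. (2024), Rödder, Hentschel and Engelke (2025), and Li and Tang (2026). The closest work is Jiang, Wang and Yang (2026). For i.i.d. data, they show that a net with learned moments behaves like optimal GMM, and that it becomes fully efficient when the number of moments grows slowly. We take the moments as given, place no restriction on their number, allow dependence, and prove matching lower bounds.

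Adding noise to moments is an existing device (Fearnhead and Prangle 2012). Awan, Chen and Molinari (2026) justify normal approximations for privatized statistics through a local limit theorem. Hall and Li (1993) and Leeb (2013) find nearly linear conditional means given most low-dimensional projections of a vector, whereas we condition on the whole vector. Our threshold is related in spirit to the smoothing parameter of a lattice (Micciancio and Regev 2007).

For normal data and particular estimators, the factor $L/(L-K)$ is due to Reed, Mallett and Brennan (1974) and Dodelson and Schneider (2013). Homer, Friedrich and Gruen (2024) observe such inflation numerically for neural methods. We show that the factor holds for general moments and binds every learner. Our lower bound reduces to the minimax risk of normal linear regression (Dicker 2016).

## 2 Learning the parameter from many moments

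We first describe the setting, and then state three propositions. Proofs are in the Appendix.

### 2.1 Setup

All statements are conditional on the observed attributes $x$. The outcomes are $y=q(x,u)$, where $u=(u_1,\dots,u_n)$ collects independent *types* with $u_j\sim P_{j,\theta}$. The parameter lies in $\Theta=[0,1]^p$, with $p$ fixed and a uniform prior. A type can be a consumer's latent utilities or an agent's adoption threshold. The map $q$ need not be continuous.

Let $F=F(u)\in\mathbb R^K$ collect the data moments, scaled by the researcher. The net's input is
$$m=F+Z,\qquad Z\sim\mathcal N(0,I_K)\text{ independent of }u.$$
Write $g(\theta)=\mathbb E_\theta m$ and $\Sigma(\theta)=\mathrm{Cov}_\theta(m)\succeq I$. The model and $K$ may change with $n$.

Fix a graph on $\{1,\dots,n\}$ whose closed neighborhoods $N_j$ have at most $D$ elements. A statistic is *local* if it is a sum of square-integrable terms, each involving only the types in one clique. Independent individuals correspond to $D=1$.

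**Assumption 1.** $F$ is local with bounded terms. Changing one type changes $F$ by at most $\Delta$ in Euclidean norm.

The next two assumptions hold on a fixed bounded open set containing $\Theta$, with $C_0$ and $K_0$ independent of $n$.

**Assumption 2.** There are scores $s_{j,\theta}$ with $\mathbb E_\theta|s_{j,\theta}|^2\le C_0$ such that, for $|\theta'-\theta|\le1/C_0$, we have $P_{j,\theta'}\ll P_{j,\theta}$ and
$$\mathbb E_\theta\Big[\frac{dP_{j,\theta'}}{dP_{j,\theta}}-1-(\theta'-\theta)^\top s_{j,\theta}\Big]^2\le C_0|\theta'-\theta|^4 .$$

**Assumption 3.** Some $K_0\times K$ matrix $A$ satisfies $A\Sigma(\theta)A^\top\preceq (C_0/n)I$ and $|Ag(\theta)-Ag(\theta')|\ge|\theta-\theta'|/C_0$.

Assumption 3 says that a few combinations of the moments identify $\theta$. The researcher need not know which. It is not a sparsity condition, because the remaining moments may carry most of the information.

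Let $S=\sum_js_{j,\theta}$ and $G(\theta)=\partial g/\partial\theta^\top=\mathrm{Cov}_\theta(m,S)$. Define
$$H(\theta)=\tfrac1nG^\top\Sigma^{-1}G,\qquad W(\theta)=\tfrac1nH^{-1}G^\top\Sigma^{-1},\qquad \xi_\theta=\sqrt n\,W(\theta)\big(m-g(\theta)\big).$$
Thus $\xi_\theta$ is the normalized first-order error of GMM with known optimal weights, and its covariance is $H^{-1}$. By Cauchy–Schwarz, Assumptions 2 and 3 bound the eigenvalues of $H$ above and away from zero.

### 2.2 Information in the moments

Let $\mathbb L(T|m)$ be the best affine predictor of $T$ from $m$, and let $\|\cdot\|$ be the $L^2$ norm of a random variable. Fix $\eta\in(0,1)$ and put
$$\rho=\exp\big(-(2\pi^2-\eta)/\Delta^2\big).$$

**Proposition 1.** *Suppose Assumption 1 holds and $D\Delta\le1$. For every $n$, $K$, $\theta$ and every local statistic $T$,*
$$\big\|\mathbb E(T|m)-\mathbb L(T|m)\big\|\le\delta\,\big\|T-\mathbb L(T|m)\big\|,\qquad \delta=C\big(D^2\Delta+\|\Sigma\|_{\rm op}^{1/2}\rho\big),$$
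*where $C$ depends only on $\eta$. If Assumption 2 also holds, the Fisher information $\mathcal I_m$ in $m$ satisfies*
$$nH\preceq\mathcal I_m\preceq nH+\delta^2\,\mathrm{Cov}(S).$$

So when $\delta$ is small, no nonlinear processing of the moments extracts appreciably more information than the best linear weighting. Apart from a term that is exponentially small in $1/\Delta^2$, the bound involves neither $n$ nor $K$.

### 2.3 Convergence of NNE

Our asymptotic results use the condition
$$D=o(n),\qquad D^4\Delta\to0,\qquad \limsup_{n\to\infty}\Delta^2\log n<8\pi^2. \tag{1}$$

We use shallow nets of any width, with activation $\psi(t)=\min\{\max\{t,0\},1\}$. Each output has the form
$$\sum_k\alpha_k\psi(w_k^\top m+b_k),\qquad |w_k|\le B,\quad\sum_k|\alpha_k|\le B .$$
The outputs form a vector $\mu$ and a symmetric matrix $V$. These are projected onto $[-1,2]^p$ and $\{n^{-2}I\preceq V\preceq I\}$. The loss is that of Wei and Jiang,
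$$\mathcal C(\theta;\mu,V)=\log\det V+(\theta-\mu)^\top V^{-1}(\theta-\mu).$$

Draw $\theta^{(\ell)}$ from the prior and simulate $F^{(\ell)}$, for $\ell=1,\dots,L$. Let $\hat f=(\hat\mu,\hat V)$ minimize, to within $1/n$,
$$\frac1L\sum_\ell\mathbb E_Z\,\mathcal C\big(\theta^{(\ell)};f(F^{(\ell)}+Z)\big).$$
Averaging over $Z$ corresponds to drawing fresh input noise in each training pass. It needs no further model simulations. Probabilities below include the randomness of training.

**Proposition 2.** *Suppose Assumptions 1–3 and (1) hold. There is a number $a$, depending only on $p$ and $K_0$, with the following property. If $B\ge n^a$ and $L\ge n^{11}B^4$, then for every sequence $K=K_n$:*

*(i) The net recovers the posterior:*
$$\mathbb E\,\mathrm{KL}\big[P(\theta|m)\,\big\|\,\mathcal N(\hat\mu(m),\hat V(m))\big]\to0.$$

*(ii) Uniformly over $\theta$ in sets $\Theta_n\subset\Theta$ whose volume tends to one,*
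$$\sqrt n(\hat\mu-\theta)=\xi_\theta+o_{P_\theta}(1),\qquad n\hat V=H(\theta)^{-1}+o_{P_\theta}(1),\qquad \hat V^{-1/2}(\hat\mu-\theta)\Rightarrow\mathcal N(0,I).$$

*(iii) For every estimator $\check\theta(m)$ and every symmetric convex set $E$,*
$$\int_\Theta P_\theta\big(\sqrt n(\check\theta-\theta)\in E\big)\,d\theta\le\int_\Theta P\big(\mathcal N(0,H(\theta)^{-1})\in E\big)\,d\theta+o(1).$$

The net is therefore efficient among all estimators based on $m$, and the accuracy it reports is a valid frequentist covariance. Adding moments within (1) never lowers $H$ and does not raise the bound on $L$.

### 2.4 The price of a moment

The polynomial in Proposition 2 is crude, since that net must also learn the shape of $g$ over all of $\Theta$. To isolate the cost of the moments, we train near a pilot estimate $\tilde\theta$, such as SMM on a few moments. A linear output layer then suffices.

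Let $c$ be the point of $n^{-1/2}\mathbb Z^p$ nearest to $\tilde\theta$. Draw $\theta^{(\ell)}=c+h^{(\ell)}/\sqrt n$, where $h^{(\ell)}$ has the density
$$\pi_M(h)=\prod_{k=1}^pM^{-1}\cos^2\Big(\frac{\pi h_k}{2M}\Big)\quad\text{on }[-M,M]^p .$$
Simulate $m^{(\ell)}$, with one noise draw each, and regress $\theta^{(\ell)}$ on $(1,m^{(\ell)})$ by least squares. Let $\hat\mu$ be the fitted value at the real moments. Let $\hat V$ be the mean outer product of the residuals on a validation set whose size tends to infinity.

For the converse, a *learner* is any procedure that sees the real moments, chooses $L$ parameter values adaptively, and sees the moments of one dataset simulated at each. It may see all these moments without noise. It knows the family of models, but not which member it faces.

**Proposition 3.** *Let $L\to\infty$ and $K/L\to\gamma$.*

*(i) Suppose Assumptions 1–3 and (1) hold, and $\gamma<1$. Take any true values $\theta_n\in\Theta$ with $\tilde\theta-\theta_n=O_P(n^{-1/2})$. If $M\to\infty$ slowly enough, then*
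$$n\hat V=\frac{H(\theta_n)^{-1}}{1-\gamma}+o_P(1),\qquad \hat V^{-1/2}(\hat\mu-\theta_n)\Rightarrow\mathcal N(0,I).$$

*(ii) Suppose $0<\gamma<\infty$ and $\log^2n\le K=o(n/\log n)$. Take any positive $v<1/(1-\gamma)$, or any positive $v$ if $\gamma\ge1$. There is a family of models with $p=D=1$ and $H\to1$ that satisfies Assumptions 1–3 and (1) uniformly, and has the following property. For every learner $\check\theta$ and $t>0$, some member has*
$$\int_0^1P_\theta\big(\sqrt n|\check\theta-\theta|\le t\big)\,d\theta\le P\big(|\mathcal N(0,v)|\le t\big)+o(1).$$

In this range, the condition $L/K\to\infty$ is thus sufficient for efficiency, and necessary in the worst case. To keep the variance within 1% of the optimum, one needs about 100 training datasets per moment.

## 3 Illustration by a simple example

Some noise is unavoidable in a theorem of this generality. Suppose the $y_i$ are binary and the $x_i$ are drawn independently from a continuous distribution. The $2^n$ possible values of $\sum_ix_iy_i$ are almost surely distinct. This single moment then determines the whole dataset, and the posterior given it is the full-data posterior. The following example locates the noise level at which such decoding starts.

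Let $u_i=(z_i,b_i)$ have independent Bernoulli components with means $(1+\theta)/3$ and $1/2$. Split the individuals into $K-1$ groups of nearly equal size, and let $J_k$ be the sum of $b_i$ in group $k$. Fix $\kappa\in(0,1)$ and $\Lambda>8\pi^2$. With $\tau^2=\Lambda/\log n$ and $\omega=1/\log n$, define
$$F_0=\tau\omega\sum_{i\le\kappa n}z_i,\qquad F_k=\tau\Big(J_k+\frac{\omega}{\sqrt n}\sum_{i\le n}z_i\Big),\quad 1\le k<K .$$
Take $K=\lfloor n^{\chi}\rfloor$ with $4\pi^2/\Lambda<\chi<1/2$. Let $\mathcal I(\theta)$ be the Fisher information in one observation.

**Proposition 4.** *This model satisfies Assumptions 1–3 with $D=1$ and $\Delta^2\log n\to\Lambda$. It has $H\le\kappa\mathcal I+o(1)$. Yet some function of $m$ is within $o_P(n^{-1/2})$ of the full-data maximum likelihood estimator. Hence Proposition 2(iii) fails if $8\pi^2$ is replaced by any larger constant.*

To a linear method, the counts $J_k$ drown out the signal. A periodic function removes them, because they are integers. Noise attenuates this periodic signal by the factor $e^{-2\pi^2/\tau^2}$, and above the threshold there are enough moments to recover it.

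## 4 Applications

**Consumer search and discrete choice.** Suppose each consumer's latent indices are normal, with a well-conditioned covariance and a mean whose first two derivatives in $\theta$ are bounded. Assumption 2 then holds, however complicated the decision rule is. This covers probit. It also covers sequential search with normal pre-search and post-search shocks, where the type lists the utilities and reservation utilities.

Let $F=\tau\sum_i\phi_i(y_i)$, with $|\phi_i|^2\le C_1K$ and $\tau=(C_1K\log n)^{-1/2}$. Then $\Delta^2\log n\le4$. Suppose the average covariance of the $\phi_i$ is at least $c_1I$. If $H_0$ is the GMM information without noise, then
$$\Big(1+\frac{C_1K\log n}{c_1n}\Big)^{-1}H_0\preceq H\preceq H_0 .$$
The noise is therefore free when $K=o(n/\log n)$. For i.i.d. data and features whose span becomes dense in $L^2$, NNE then attains the Cramér–Rao bound.

One can append a second block of moments of any size, scaled to the same sensitivity. Condition (1) still holds and $H$ does not fall.

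**Choices on networks.** Let agent $j$ adopt once her number of adopting neighbors exceeds $u_j=-(x_j^\top\beta+\varepsilon_j)/\alpha$. Here $\varepsilon_j$ is standard normal, $x_j$ is bounded, and $\alpha$ is positive and bounded away from zero. Run a fixed number of rounds on any network of bounded degree. Moments that sum bounded functions of nearby outcomes are local, with $D$ bounded. If they satisfy Assumption 3, Proposition 2 gives valid standard errors from one network, with no stationarity and no variance formula.

**Privacy.** Releasing $m$ is $\Delta$-Gaussian differentially private with respect to one type (Dong, Roth and Su 2022), treating $x$ as public. In the first application, this protection costs no first-order efficiency for up to $o(n/\log n)$ moments.

## 5 Conclusion

For smooth, identified and locally dependent models, a neural estimator faces no curse of dimensionality in the number of moments. Once noise hides single individuals, the posterior is the optimal GMM posterior, and a shallow net can learn it. Near a pilot estimate, the cost of learning is linear in the number of moments.

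The results have limits. The dimension of $\theta$ is fixed and the model is correctly specified. Proposition 2 assumes that training reaches a near-minimum, and it allows a vanishing set of exceptional parameter values. Proposition 3(i) has neither limitation, but it needs a pilot. Proposition 3(ii) does not bind methods that use the simulated individuals as well as their moments. Assumption 2 excludes parameter-dependent supports, such as search models with no pre-search shock. Models with many parameters, and equilibria with long-range dependence, are not covered.

## Appendix: Proofs

Constants $C$ never depend on $n$ or $K$. Write $\Sigma_0=\mathrm{Cov}(F)=\Sigma-I$. For a centered local statistic $T$, set
$$T_j=\mathbb E(T|u_1,\dots,u_j)-\mathbb E(T|u_1,\dots,u_{j-1}).$$
Then $T=\sum_jT_j$ and $\|T\|^2=\sum_j\|T_j\|^2$. Each $T_j$ depends only on the types in $N_j$, and integrates to zero in $u_j$. If $T=w^\top(F-g)$, then $|T_j|\le\Delta|w|$. The same decomposition gives $\operatorname{tr}\Sigma_0\le n\Delta^2$.

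We also use the orthogonal Hoeffding decomposition $\varphi(u)=\sum_{\mathcal A}\varphi_{\mathcal A}$ over subsets of individuals. Resampling $u_j$ changes $\varphi$ by $2\sum_{\mathcal A\ni j}\|\varphi_{\mathcal A}\|^2$ in mean square. A local statistic has components only on cliques.

The first lemma recovers a derivative from a finite difference after normal smoothing.

**Lemma 1.** *Let $|d|\le\Delta\le1$ and $|b|\le1$. There are functions $Q,R$, depending on $(d,b)$, such that for every bounded measurable $v$, with $U(z)=\mathbb Ev(z+Z)$,*
$$U(d)-U(0)-d^\top\nabla U(b)=\mathbb E\big[Q(Z)\big(v(Z+d)-v(Z)\big)\big]+\mathbb E[R(Z)v(Z)].$$
*They satisfy $\|Q(Z)\|\le C(\Delta+|b|)$ and*
$$\big(\mathbb E[R(Z)v(Z)]\big)^2\le C\Delta\rho^2\,d^\top\Xi_vd .$$
*Here $\Xi_v\succeq0$ depends only on $v$, and $\operatorname{tr}\Xi_v\le\|v(Z)\|^2$. In particular, $\|R(Z)\|\le C\Delta\rho$.*

*Proof.* Let $P(t)=\sum_\alpha p_\alpha t^\alpha$ be entire of exponential type, with real coefficients. The Hermite polynomials satisfy $\partial^\alpha U(0)=\mathbb E[\mathrm{He}_\alpha(Z)v(Z)]$. So $P(\nabla)U(0)=\mathbb E[P^\sharp(Z)v(Z)]$, where $P^\sharp=\sum p_\alpha\mathrm{He}_\alpha$. Moreover,
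$$\|P^\sharp(Z)\|^2=\sum\alpha!\,p_\alpha^2=\mathbb E|P(\zeta)|^2$$
for a standard complex normal vector $\zeta$. Multiplying $P$ by $e^{d^\top t}$ amounts to replacing $v$ by $v(\cdot+d)$.

Choose $r<2\pi$ and $\nu\in(1,2)$ with $r^2/(2\nu^2)>2\pi^2-\eta$. Put $N_*=r^2/(\nu\Delta)^2$ and $N=\lfloor N_*\rfloor$. The function $\sigma/(e^\sigma-1)$ is analytic for $|\sigma|<2\pi$, so its Taylor coefficients are bounded by $Cr^{-k}$. Let $\mathsf B(\sigma)$ be its Taylor polynomial of degree $N$, and let
$$\mathsf E(\sigma)=1-\mathsf B(\sigma)(e^\sigma-1)/\sigma .$$
This function is entire and vanishes to order at least $N+1$ at zero. It satisfies
$$|\mathsf E(\sigma)|\le CN(|\sigma|/r)^Ne^{|\sigma|}.$$
For $|\sigma|\ge r$ this follows from the coefficient bound. For $|\sigma|\le r$ it follows from the maximum principle applied to $\mathsf E(\sigma)/\sigma^N$.

With $\sigma=d^\top t$, we have the identity
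$$e^\sigma-1-\sigma e^{b^\top t}=\big(1-\mathsf B(\sigma)e^{b^\top t}\big)(e^\sigma-1)-\sigma\mathsf E(\sigma)e^{b^\top t}.$$
It gives the stated formula, with $Q=(1-\mathsf Be^{b^\top t})^\sharp$ and $R=-(\sigma\mathsf Ee^{b^\top t})^\sharp$.

The variable $|d^\top\zeta|^2$ is exponential with mean $|d|^2$. By Stirling's formula, for $1\le k\le N$,
$$\big\|(\sqrt\nu\,|d^\top\zeta|/r)^k\big\|_{L^{2\nu}}\le Ck\Big(\frac{k}{eN_*}\Big)^{k/2}\le Ck\sqrt{k/N_*}\;e^{-k/2}.$$
These bounds sum to at most $C\Delta$. Hölder's inequality and $\|e^{b^\top\zeta}-1\|\le C|b|$ now give the bound on $Q$.

For $R$, let $P(t)=\mathsf E(d^\top t)e^{b^\top t}$. Hölder's inequality and the case $k=N$ give
$$\sum_\alpha(|\alpha|+1)\alpha!\,p_\alpha^2\le C\,\mathbb E|P(\sqrt\nu\zeta)|^2\le CN^4e^{-N}\le C\Delta\rho^2 .$$
Apply Cauchy–Schwarz to $\mathbb E[R(Z)v(Z)]=-\sum_\alpha p_\alpha\,d^\top\nabla\partial^\alpha U(0)$. This yields the claim, with
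$$\Xi_v=\sum_\alpha\frac{\nabla\partial^\alpha U(0)\,\nabla\partial^\alpha U(0)^\top}{(|\alpha|+1)\,\alpha!},\qquad \operatorname{tr}\Xi_v=\sum_{\alpha\ne0}\frac{(\partial^\alpha U(0))^2}{\alpha!}\le\|v(Z)\|^2.\qquad\square$$

**Lemma 2.** *Suppose Assumption 1 holds and $D\Delta\le1$. There is a linear map $T\mapsto\Psi_T(Z)$ on centered local statistics such that*
$$\big\|\mathbb E\big(T-\mathrm{Cov}(T,F)Z-\Psi_T(Z)\,\big|\,m\big)\big\|\le CD^2\Delta\|T\| .$$
*Its squared operator norm is at most $C\|\Sigma\|_{\rm op}\rho^2$. Its squared Hilbert–Schmidt norm is at most $Cn\rho^2$.*

*Proof.* Let $u',u''$ be independent copies of $u$. Let $F+d_j$ be the moments after replacing $u_j$ by $u_j'$. Let $F+b_j$ be the moments after replacing all types in $N_j$ by those of $u''$. Then $|d_j|\le\Delta$ and $|b_j|\le D\Delta$. By locality, $d_j$ involves only indices in $N_j$. Likewise, $b_j$ involves only indices in the ball $N_j^2$ of radius two.

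Take a bounded $f$ with $\|f(m)\|\le1$. Put $v_j(z)=\mathbb E[f(F+z)\,|\,u_{N_j^2}]$, and let $U_j$ be its normal smoothing. Since $T_j$ integrates to zero in $u_j$, while $F+d_j$ does not involve $u_j$,
$$\mathbb E[T_jf(m)]=-\mathbb E\big[T_j\big(U_j(d_j)-U_j(0)\big)\big],\qquad \mathbb E[T_jd_j]=-\mathbb E[T_jF].$$
The pair $(F+b_j,Z)$ has the law of $(F,Z)$ and is independent of $(T_j,d_j)$. Hence
$$\mathbb E\big[T_jd_j^\top\nabla U_j(b_j)\big]=\mathbb E\big[T_jd_j^\top Zf(F+b_j+Z)\big]=-\mathbb E[T_jF]^\top\mathbb E[Zf(m)].$$
Apply Lemma 1 with $(d_j,b_j,v_j)$ and sum over $j$. This gives
$$\begin{aligned}\mathbb E\big[(T-\mathrm{Cov}(T,F)Z)f(m)\big]={}&-\sum_j\mathbb E\big[T_jQ_j(Z)\big(v_j(Z+d_j)-v_j(Z)\big)\big]\\&-\mathbb E\Big[f(m)\sum_jT_jR_j(Z)\Big].\end{aligned}\tag{2}$$

Fix $z$ and let $\varphi(u)=f(F+z)$. Then $v_j(z+d_j)$ is $v_j(z)$ with $u_j$ resampled. Since $|N_j^2|\le D^2$,
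$$\sum_j\mathbb E\big(v_j(z+d_j)-v_j(z)\big)^2=2\sum_j\sum_{j\in\mathcal A\subset N_j^2}\|\varphi_{\mathcal A}\|^2\le2D^2\|\varphi\|^2 .$$
Average over $z=Z$ and use Cauchy–Schwarz. The first term on the right of (2) is then at most $CD^2\Delta\|T\|$ in absolute value.

Define $\Psi_T(z)=-\sum_j\mathbb E[T_jR_j(z)]$. For fixed $z$, each $T_jR_j(z)$ is correlated with at most $D^4$ of these terms. Replacing $-\sum_jT_jR_j(Z)$ by $\Psi_T(Z)$ in (2) therefore costs at most $CD^2\Delta\rho\|T\|$. Taking the supremum over $f$ proves the first claim.

Cliques have at most $D$ elements, so $\sum_j\mathbb Ed_jd_j^\top\preceq2D\Sigma_0$. For bounded $v$, Lemma 1 gives
$$\big(\mathbb E[\Psi_T(Z)v(Z)]\big)^2\le C\|T\|^2\Delta\rho^2\sum_j\mathbb E\,d_j^\top\Xi_vd_j\le C\|T\|^2\rho^2\|\Sigma\|_{\rm op}\|v(Z)\|^2 .$$
This bounds the operator norm. For orthonormal $T^1,T^2,\dots$, Bessel's inequality gives $\sum_k\Psi_{T^k}(z)^2\le\sum_j\mathbb ER_j(z)^2$. Averaging over $z=Z$ bounds the Hilbert–Schmidt norm. $\square$

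**Proof of Proposition 1.** Center $T$. Let $w=\Sigma^{-1}\mathrm{Cov}(F,T)$ and $\tilde T=T-w^\top(F-g)$. Then $\mathrm{Cov}(F,\tilde T)=\Sigma w-\Sigma_0w=w$, so
$$T-\mathbb L(T|m)=\tilde T-\mathrm{Cov}(\tilde T,F)Z .$$
The norm of this variable is at least $\|\tilde T\|$. Lemma 2 applied to $\tilde T$ proves the inequality.

The density of $m$ is the expectation of a bounded function of $u$. By Assumption 2, it is locally Lipschitz in $\theta$ and has score $\mathbb E(S|m)$. Apply the inequality to linear combinations of $S$, and use $\mathrm{Cov}(\mathbb L(S|m))=nH$ and orthogonality. $\square$

The next two lemmas assume Assumptions 1–3 and (1). We choose $\eta$ so small that $\sqrt n\rho^2\to0$. This is where the constant $8\pi^2$ is used.

**Lemma 3.** *(a) Fix an order $r\ge3$. Under $P_\theta$, joint cumulants of order $r$ of variables $w^\top m$ with bounded variance tend to zero uniformly. Finitely many such variables are therefore jointly asymptotically normal, with bounded central moments.*

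*Next fix $M$. Uniformly over $c\in\Theta$, $|\theta-c|\le M/\sqrt n$ and $w^\top\Sigma(c)w\le1$:*

*(b) $w^\top[g(\theta)-g(c)-G(c)(\theta-c)]\to0$.*

*(c) $w^\top[\Sigma(\theta)-\Sigma(c)]w\to0$.*

*(d) $H(\theta)-H(c)\to0$, and $\mathbb E_\theta\big|\sqrt n\,[c+W(c)(m-g(c))-\theta]-\xi_\theta\big|^2\to0$.*

*The same holds for $c$ at distance $o(1)$ from $\Theta$.*

*Proof.* (a) We follow Janson (1988). Bounded variance implies $|w|\le C$. The noise does not contribute to these cumulants. Expand each centered $w^\top F$ into its martingale differences $Y_j$.

A joint cumulant of $r$ differences vanishes unless their indices are connected by steps of length at most two. Each index lies in at most $CD^{2r-2}$ such tuples. Each cumulant is at most $C\Delta^{r-2}$ times the sum of the variances of its arguments. The total is at most $CD^{2r-2}\Delta^{r-2}\le C(D^4\Delta)^{r-2}\to0$.

(b) Let $Y=w^\top(F-g(c))$ and $a_j=dP_{j,\theta}/dP_{j,c}-1$. Under $P_c$ we have $\|a_j\|^2\le C/n$. The quantity to bound is
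$$\mathbb E_c\Big[Y\Big(\prod_j(1+a_j)-1-(\theta-c)^\top S\Big)\Big].$$
Only Hoeffding components on cliques contribute. So its square is at most
$$\sum_j\|a_j-(\theta-c)^\top s_{j,c}\|^2+\sum_{\text{cliques},\,|\mathcal A|\ge2}\ \prod_{j\in\mathcal A}\|a_j\|^2\le \frac Cn+C\big[(1+C/n)^D-1\big]\to0 .$$

(c) Decompose $Y=\sum_jY_j$ under $P_c$. Under either law, $Y_j$ and $Y_k$ are independent unless $k\in N_j^2$. The likelihood ratio of the types in $N_j\cup N_k$ is within $C\sqrt{D/n}$ of one in $L^2(P_c)$. Each covariance thus changes by at most $C\sqrt{D/n}\,\Delta\|Y_j\|$. Since $\sum_j\|Y_j\|\le\sqrt n$, the total change is at most $CD^{5/2}\Delta\to0$.

(d) Expand $g(\theta+e_k/\sqrt n)-g(\theta)$ by (b), once around $c$ and once around $\theta$, for each coordinate vector $e_k$. Together with (c), this gives $w^\top[G(\theta)-G(c)]=o(\sqrt n)$. Hence $H(\theta)-H(c)\to0$ and $\sqrt n[W(\theta)-W(c)]\Sigma(c)^{1/2}\to0$. Now use (b) and $W(c)G(c)=I$. $\square$

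Write $\mathrm{ent}$ for differential entropy. We use the matrix form of Stam's (1959) inequality: a compactly supported density on $\mathbb R^p$ with finite location Fisher matrix $J$ has entropy at least $\frac12\log\det(2\pi eJ^{-1})$.

**Lemma 4.** *Fix $M$, and let $\theta=c+h/\sqrt n$ with $h\sim\pi_M$. Uniformly over $c$ as in Lemma 3,*
$$\mathrm{ent}(h|m)\ge\tfrac12\log\det\big[2\pi e\,(H(c)+\pi^2M^{-2}I)^{-1}\big]-o(1).$$

*Proof.* Let $\sqrt n\,\Gamma$ be the part of the spectral decomposition of $\Sigma(c)$ with eigenvalues above $1+\sqrt n$. Its rank is at most $\sqrt n\Delta^2$. Let $m^+$ be $m$ plus independent $\mathcal N(0,\Gamma)$ noise.

*Step 1: the extra noise is undetectable.* Fix $\theta$ in the prior's support and write $\Sigma=\Sigma(\theta)$. The location Fisher matrix of $m$ is $J=\mathrm{Cov}(\mathbb E(Z|m))$. Shifting $m$ by $z$ changes its law by at most $(z^\top Jz)^{1/2}$ in total variation. The laws of $m$ and $m^+$ thus differ by at most $(\operatorname{tr}J\Gamma)^{1/2}$.

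By Lemma 3(c), $\sqrt n\,\Gamma\preceq2\Sigma$. So there are at most $\sqrt n\Delta^2$ orthonormal vectors $o_k$ with
$$\sqrt n\,\Gamma\preceq2\sum_k\Sigma^{1/2}o_ko_k^\top\Sigma^{1/2}.$$
Put $w_k=\Sigma^{-1/2}o_k$ and $T^k=w_k^\top(F-g)$. Then
$$w_k^\top\Sigma Z=w_k^\top(m-g)-\big(T^k-\mathrm{Cov}(T^k,F)Z\big).$$
Lemma 2 gives $\|\mathbb E(w_k^\top\Sigma Z|m)\|^2\le C+2\|\Psi_{T^k}\|^2$. The map $o\mapsto o^\top\Sigma^{-1/2}(F-g)$ is a contraction, so the Hilbert–Schmidt bound applies to the sum over $k$. Therefore
$$\operatorname{tr}J\Gamma\le C(\Delta^2+\sqrt n\rho^2)\to0 .$$

*Step 2: the bound for $m^+$.* The vector $(I+\Gamma)^{-1/2}m^+$ is a local statistic with sensitivity at most $\Delta$, plus standard normal noise. Its covariance has norm at most $C\sqrt n$, and its GMM information is at most $H(\theta)$. By Proposition 1 and Lemma 3(d), its Fisher information about $h$ is at most $H(c)+o(1)$.

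The Fisher matrix of $\pi_M$ is $\pi^2M^{-2}I$. The expected Fisher matrix of the posterior is the prior's matrix plus the average information in $m^+$. Stam's and Jensen's inequalities give the claimed bound for $\mathrm{ent}(h|m^+)$.

*Step 3: transfer to $m$.* Let $\lambda$ be the density of the joint law of $(h,m)$ relative to the product of its marginals. By convexity and data processing,
$$\mathbb E_{\rm prod}\lambda^2\le\sup_{\theta,\theta'}\prod_j\mathbb E_{\theta'}\big(dP_{j,\theta}/dP_{j,\theta'}\big)^2\le e^{CM^2},$$
where the supremum is over the prior's support.

Mutual information is the supremum of $\mathbb E_{\rm joint}\varphi-\mathbb E_{\rm prod}(e^\varphi-1)$ over bounded $\varphi$. Take $\varphi=\log\lambda$ clipped at $\pm t$. By the displayed bound, this attains the supremum up to an error that vanishes as $t\to\infty$, uniformly in $n$. For fixed $t$, Step 1 shows that replacing $m$ by $m^+$ changes the expression by $o(1)$. Hence $\mathrm{ent}(h|m)\ge\mathrm{ent}(h|m^+)-o(1)$. $\square$

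**Proof of Proposition 2.** Let $\mathcal R(f)=\mathbb E\,\mathcal C(\theta;f(m))$, and put
$$\mathcal R_*=p+\int_\Theta\log\det\big(H(\theta)^{-1}/n\big)\,d\theta.$$
For any $f$,
$$2\,\mathbb E\,\mathrm{KL}\big[P(\theta|m)\,\|\,\mathcal N(f(m))\big]=\mathcal R(f)+p\log2\pi-2\,\mathrm{ent}(\theta|m). \tag{3}$$

*Step 1: an entropy bound.* The functions $M^p\pi_M(\sqrt n(\theta-c))$, for $c\in Mn^{-1/2}\mathbb Z^p$, sum to one. Draw a label $c$ with these probabilities given $\theta$. Conditioning on the label can only lower entropy. Lemma 4 applies to each label whose window lies in $\Theta$.

For any other label, let $q_c$ be its probability. The density of $\theta$ given the label is at most $1/q_c$, and the mutual information with $m$ is at most $CM^2$. The conditional entropy is thus at least $\log q_c-CM^2$. These labels are polynomially many and have total probability $O(M/\sqrt n)$. Their contribution is at least $-o(1)$. Letting $n\to\infty$ and then $M\to\infty$, and using Lemma 3(d), gives
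$$2\,\mathrm{ent}(\theta|m)\ge\mathcal R_*+p\log2\pi-o(1). \tag{4}$$

*Step 2: an ideal estimator.* By Assumption 3, the inverse of $Ag$ on $Ag(\Theta)$ extends to a $C$-Lipschitz map $\iota:\mathbb R^{K_0}\to\Theta$. Let $\bar\theta=\iota(Am)$. By Lemma 3(a), both $\sqrt n(\bar\theta-\theta)$ and $\xi_\theta$ have bounded fourth moments.

Let $\chi_c$ be the piecewise multilinear partition of unity on $n^{-1/2}\mathbb Z^p$. For $M\ge\sqrt p$, let $\Pi$ project onto the ball of radius $3M/\sqrt n$. Define $f^*=(\mu^*,V^*)$ by
$$\mu^*=\sum_c\chi_c(\bar\theta)\big[c+\Pi\big(W(c)(m-g(c))\big)\big],\qquad V^*=\frac1n\sum_c\chi_c(\bar\theta)H(c)^{-1}.$$

Suppose $\sqrt n|\bar\theta-\theta|\le M$ and $|\xi_\theta|\le M$. Then only the boundedly many $c$ within $2M/\sqrt n$ of $\theta$ contribute. For each, $\theta-c+\xi_\theta/\sqrt n$ lies in the ball, so the projection cannot increase the error in Lemma 3(d). The fourth moments control the complementary event. Hence
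$$\limsup_n\sup_\theta\mathbb E_\theta\big|\sqrt n(\mu^*-\theta)-\xi_\theta\big|^2\le C/M^2 .$$
Also $nV^*-H(\theta)^{-1}\to0$ in probability, and $nV^*$ has eigenvalues bounded above and away from zero. Letting $M\to\infty$ slowly gives $\mathcal R(f^*)=\mathcal R_*+o(1)$.

*Step 3: approximation by a net.* Shift $F$ by a constant so that $|F|\le n\Delta\le n$. The function $f^*$ is a sum of $O(n^{p/2})$ terms. Each is a bounded, $C\sqrt n$-Lipschitz function of $K_0+p$ affine forms in $m$. Since $\Sigma\succeq I$, the slopes of these forms have bounded norm. All the forms therefore lie in $[-n^2,n^2]$, except with exponentially small probability.

Extend each term periodically from this cube by reflection. Its Fejér means approximate it to within $n^{-p-5}$ by a trigonometric polynomial. The number of terms, the frequencies and the coefficients are polynomial in $n$, with exponents depending only on $p$ and $K_0$. Each sinusoid depends on one affine form. Its piecewise linear interpolant on a polynomially fine grid is a combination of units $\psi$.

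For a suitable $a$, some net $f^\circ$ with weight bound $n^a$ is thus within $Cn^{-5}$ of $f^*$ outside the exceptional event. The loss is bounded by $Cn^2$ and is $Cn^4$-Lipschitz in the outputs. So $\mathcal R(f^\circ)=\mathcal R_*+o(1)$.

*Step 4: generalization.* By symmetrization, $\mathbb E\mathcal R(\hat f)-\mathcal R(f^\circ)$ is at most $1/n$ plus twice the Rademacher complexity of the training losses. Move $\mathbb E_Z$ outside the supremum, using the same $Z$ for every $\ell$. For fixed $Z$, the term $w_k^\top Z$ is absorbed into the bias. Since $\psi$ saturates, biases may then be restricted to $|b_k|\le Bn+1$.

The vector contraction inequality (Maurer 2016) bounds the complexity of a Lipschitz loss by $\sqrt2$ times its Lipschitz constant times the sum of the outputs' complexities. By scalar contraction, a single unit has complexity at most $CBn/\sqrt L$. Hence
$$\mathbb E\mathcal R(\hat f)\le\mathcal R(f^\circ)+1/n+Cn^5B^2/\sqrt L=\mathcal R_*+o(1).$$
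With (3) and (4), this proves (i).

*Step 5: consequences.* Statement (i) also holds for $f^*$. By Pinsker's inequality, the total variation distance between $\mathcal N(\hat\mu,\hat V)$ and $\mathcal N(\mu^*,V^*)$ vanishes in probability under the joint law. So $\sqrt n(\hat\mu-\mu^*)$ and $n(\hat V-V^*)$ vanish in probability. Step 2, Markov's inequality over $\theta$, and Lemma 3(a) give (ii).

For (iii), replace the posterior by $\mathcal N(\mu^*,V^*)$. By Anderson's lemma, a centered normal law gives no more mass to a translate of $E$ than to $E$. Finally, use $nV^*=H(\theta)^{-1}+o_P(1)$. $\square$

**Proof of Proposition 3.** We use Theorem 1.1 of Bai and Zhou (2008) in the following form. Let $X_1,\dots,X_L$ be i.i.d. with $\mathbb EXX^\top=I$ and dimension asymptotic to $\gamma L$, where $\gamma>0$. Suppose
$$\mathbb E|X^\top \mathsf MX-\operatorname{tr}\mathsf M|^2=o(L^2)\quad\text{for deterministic matrices }\mathsf M\text{ of bounded norm}. \tag{5}$$
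Then the spectral distribution of $L^{-1}\sum X_\ell X_\ell^\top$ tends in probability to the Marchenko–Pastur law $\mathrm{MP}_\gamma$. For $\gamma<1$, its support excludes zero, and its moments of order $-1$ and $-2$ are $(1-\gamma)^{-1}$ and $(1-\gamma)^{-3}$.

*Part (i).* First take $c$ deterministic, with $h_0=\sqrt n(\theta_n-c)$ bounded. Pass to a subsequence on which $H(c)\to H$. Let $M\to\infty$ so slowly that Lemmas 3 and 4 remain valid. Let $X$ be the regressor vector $(1,m)$, transformed linearly so that $\mathbb EXX^\top=I$ under the training law. Put
$$e=h-\sqrt nW(c)(m-g(c)),\qquad\Omega=\sum_\ell X_\ell X_\ell^\top,\qquad\hat\beta=\Omega^{-1}\sum_\ell X_\ell e_\ell^\top .$$
By Lemma 3(d), at the real data,
$$\sqrt n(\hat\mu-\theta_n)=\xi_{\theta_n}+\hat\beta^\top X+o_P(1). \tag{6}$$

*Step 1: regressors.* By Lemma 3(b) and (c), $\bar X(h)=\mathbb E(X|h)$ is within $o(1)$ of an affine function of $h$. That function takes values in a space of dimension at most $p+1$. Also $\mathbb E\bar X\bar X^\top\preceq I$, and $h/M$ has a fixed law. Hence $|\bar X(h)|\le C$. By Lemma 3(c),
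$$\mathrm{Cov}(X|h)=I-\mathbb E\bar X\bar X^\top+o(1)\quad\text{in operator norm}. \tag{7}$$

Lemma 3(a) gives $\mathbb E(w^\top X)^4\le C$ for unit vectors $w$. It also gives (5). To see this, reduce to real symmetric $\mathsf M$ and diagonalize it. Given $h$, the quadratic form has mean $\operatorname{tr}\mathsf M+o(L)$ by (7). Its variance is at most $O(K)$ plus $O(K^2)$ fourth cumulants, each of which is $o(1)$.

*Step 2: residuals.* By Lemma 3, $\mathbb Eee^\top\to H^{-1}$ and $\mathbb E|e|^4\le C$. Write $e=\bar e+\tilde e$, with $\bar e=\mathbb E(e|m)$. Then $\tilde e=h-\mathbb E(h|m)$. Normal laws maximize entropy, so
$$\mathrm{ent}(h|m)\le\tfrac12\log\det\big[2\pi \mathrm e\,(\mathbb Eee^\top-\mathbb E\bar e\bar e^\top)\big].$$
Comparison with Lemma 4 gives $\mathbb E|\bar e|^2\to0$.

*Step 3: the smallest eigenvalue.* We show that $\lambda_{\min}(\Omega)\ge L/C$ with probability tending to one. Choose $t$ with $\mathbb E\min\{(w^\top X)^2,t\}\ge1/2$ for all unit $w$. Take $L'$ examples and a set $\mathcal W$ of unit vectors. By symmetrization and contraction, the expected uniform deviation of the truncated averages over $\mathcal W$ is at most $C\,\mathbb E\sup_{\mathcal W}|w^\top Y|$. Here $Y$ is a randomly signed average of the examples, so $\mathbb EYY^\top=I/L'$. If $\gamma=0$, take $\mathcal W$ to be the whole sphere.

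If $\gamma>0$, split the examples into two blocks of sizes proportional to $L$. Make the first large enough that its limiting dimension ratio is below one. By the Marchenko–Pastur law, its eigenvectors with eigenvalues below $L/C$ span a space of dimension $o_P(L)$. Let $\mathcal W$ be the unit vectors within $\epsilon$ of that space.

Given the first block, the expected deviation in the second is at most $C\epsilon+o_P(1)$. For small $\epsilon$, the bounded differences inequality then gives $w^\top\Omega w\ge L/C$ on $\mathcal W$, with probability tending to one. Outside $\mathcal W$, the first block gives $w^\top\Omega w\ge\epsilon^2L/C$.

*Step 4: coefficients.* We claim that
$$\hat\beta^\top\hat\beta\to\frac{\gamma}{1-\gamma}H^{-1},\qquad w^\top\hat\beta\to0\quad\text{uniformly over deterministic unit }w, \tag{8}$$
in probability. The contribution of $\bar e$ to $\hat\beta$ has squared norm at most $\sum|\bar e_\ell|^2/\lambda_{\min}(\Omega)=o_P(1)$. So we may replace $e$ by $\tilde e$.

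Given the regressors, the $\tilde e_\ell$ are independent and centered. Let $\sigma_\ell^2=\mathbb E(|\tilde e_\ell|^2|X_\ell)$, so that $\mathbb E\sigma_\ell^4\le C$. The conditional variance of $w^\top\hat\beta$ is at most $\max_\ell\sigma_\ell^2/\lambda_{\min}(\Omega)=o_P(1)$.

Next, $\hat\beta^\top\hat\beta=\sum_{\ell,k}\mathsf P_{\ell k}\tilde e_\ell\tilde e_k^\top$, where $\mathsf P_{\ell k}=X_\ell^\top\Omega^{-2}X_k$. On the event of Step 3, $\|\mathsf P\|_{\rm op}\le C/L$. The off-diagonal sum is conditionally centered, with variance at most $CL^{-2}\sum\sigma_\ell^4=o_P(1)$.

For the diagonal, let $\Omega_\ell=\Omega-X_\ell X_\ell^\top$. By (5), Step 3 and the Marchenko–Pastur law,
$$L\mathsf P_{\ell\ell}=\frac{L\,X_\ell^\top\Omega_\ell^{-2}X_\ell}{(1+X_\ell^\top\Omega_\ell^{-1}X_\ell)^2}\to\frac{\gamma(1-\gamma)^{-3}}{(1+\gamma/(1-\gamma))^2}=\frac\gamma{1-\gamma}.$$
When $\gamma=0$, this follows from Step 3 alone. The $L\mathsf P_{\ell\ell}$ are exchangeable, and bounded on the event of Step 3. Cauchy–Schwarz and the law of large numbers now give (8).

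*Step 5: evaluation.* By (7) and (8), given the training set, $\hat\beta^\top X$ at the real data has mean tending to zero and covariance tending to $\gamma(1-\gamma)^{-1}H^{-1}$. Let $\hat\beta_2$ come from an independent training set. By (8), $\hat\beta^\top X$ and $\hat\beta_2^\top X$ are asymptotically uncorrelated. By Lemma 3(a), they converge to independent normal vectors.

The conditional characteristic function of $\hat\beta^\top X$ given the real data therefore has vanishing variance. So the normal limit holds conditionally on the real data, in probability. With probability arbitrarily close to one, the pilot selects among boundedly many values of $c$. The conditional limit thus holds for the selected $c$ as well. Now (6) gives $\sqrt n(\hat\mu-\theta_n)\Rightarrow\mathcal N(0,H^{-1}/(1-\gamma))$.

A validation residual, multiplied by $\sqrt n$, equals $e-\hat\beta^\top X$. By Step 2 and (8), its conditional second moment tends to $H^{-1}/(1-\gamma)$. Its conditional fourth moment is bounded in probability. This proves the claim on $\hat V$.

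*Part (ii).* Let $u_i=(\theta+\beta^\top z_i+\varepsilon_i,\;z_i)$, where $(\varepsilon_i,z_i)$ is standard normal in $\mathbb R^K$. The family is indexed by $|\beta|\le2b$, for a constant $b$. Let $F=\tau\sum_i\Pi(u_i)$, where $\Pi$ projects onto the ball of radius $2\sqrt K$ and $\tau=(16K\log n)^{-1/2}$. Then $\Delta^2\log n\le1$ and $n\tau^2\to\infty$.

The projection is active with probability $O(e^{-K/C})$ for each individual. Its effect on first and second moments, and on $G$, is exponentially small in $K$. The assumptions therefore hold, with $A$ selecting the first moment and dividing it by $n\tau$. Also $H$ equals, up to $o(1)$, the first diagonal entry of $\mathrm{Cov}(u_i)^{-1}$, which is one.

With probability tending to one, no projection is active in any of the $L+1$ datasets. We may thus ignore the projection. Whatever $\theta^{(\ell)}$ is chosen, training dataset $\ell$ then reveals only a standard normal vector $X_\ell$ and $\beta^\top X_\ell+\mathcal N(0,1)$.

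Give $\beta$ the prior $\mathcal N(0,b^2I/K)$, which satisfies $|\beta|\le2b$ with probability tending to one. Its posterior given these pairs is normal with covariance $\Upsilon=(Kb^{-2}I+\sum X_\ell X_\ell^\top)^{-1}$. The real data reveal a further $X$ and $\sqrt n\theta+\beta^\top X+\mathcal N(0,1)$. This is a normal location problem for $\sqrt n\theta$, with variance
$$1+X^\top\Upsilon X\to v_b=1+\gamma\int\frac{d\mathrm{MP}_\gamma(s)}{s+\gamma/b^2}.$$
Under the uniform prior on $\theta$, no learner succeeds with probability above $P(|\mathcal N(0,v_b)|\le t)+o(1)$. The same bound then holds for some $\beta$ in the family. As $b\to\infty$, $v_b$ increases to $1/(1-\gamma)$ if $\gamma<1$, and to infinity otherwise. $\square$

**Proof of Proposition 4.** One type moves $F$ by at most $\tau(1+\omega+\omega\sqrt{K/n})$. We take this as $\Delta$, so $\Delta^2\log n\to\Lambda$. Assumption 2 holds because the probabilities are linear in $\theta$ and bounded away from zero. The rescaled moment $m_0$ gives Assumption 3.

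Take $w$ with $w^\top\Sigma w\le1$. The variance of the counts $J_k$ forces $\sum_{k\ge1}w_k^2\le CK/(n\tau^2)$. Through the moments $k\ge1$, each $z_i$ therefore enters $w^\top F$ with a coefficient of size
$$\frac{\tau\omega}{\sqrt n}\Big|\sum_{k\ge1}w_k\Big|\le \frac{CK}{n}=o(n^{-1/2}).$$
Up to a term with vanishing variance, $w^\top F$ thus depends on the $z_i$ only through $i\le\kappa n$. By Cauchy–Schwarz, $w^\top G\le\sqrt{\kappa n\mathcal I}+o(\sqrt n)$. This proves $H\le\kappa\mathcal I+o(1)$.

Now let $r=e^{-2\pi^2/\tau^2}=n^{-2\pi^2/\Lambda}$. Since each $J_k$ is an integer,
$$\frac1{(K-1)r}\sum_{k\ge1}e^{2\pi\mathrm i\,m_k/\tau}=\exp\Big(2\pi\mathrm i\,\frac{\omega}{\sqrt n}\sum_iz_i\Big)\cdot\frac1{(K-1)r}\sum_{k\ge1}e^{2\pi\mathrm i\,Z_k/\tau}.$$
The last factor has mean one and variance at most $1/((K-1)r^2)$. This variance is polynomially small, because $\chi>4\pi^2/\Lambda$. So $m$ determines $\omega n^{-1/2}\sum_iz_i$ modulo one, with error $o_P(\omega)$.

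The moment $m_0$ estimates the same quantity with error $O_P(\omega)=o_P(1)$, which resolves the integer ambiguity. Hence $m$ determines the sample mean $\bar z$ to within $o_P(n^{-1/2})$. It therefore determines the maximum likelihood estimator, which is $3\bar z-1$ projected onto $\Theta$, to the same accuracy. $\square$
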